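\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tors}{\mathrm{tors}}
\title[A Short Proof of Typical Boundedness]{A Short Proof That Torsion Is Typically Bounded on Elliptic Curves With Rational $j$-invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Fix a number field $F$, and consider the elliptic curves $E$ over number fields $L$ with $j(E)\in F$. Genao proved that the groups $E(L)[\tors]$ have bounded size once the degree $[L:\Q]$ is kept out of a suitable set of arbitrarily small upper density. We give a short proof of this theorem from Merel's theorem, the Erd\H{o}s--Wagstaff theorem and standard facts about elliptic curves and number fields. It needs no classification of isogeny characters, no classification of the subgroups of $\GL_2(\F_\ell)$, and no complex multiplication. The bound obtained depends on $F$ only through its degree and class number.
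\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Uniform and typical bounds on torsion}
For an elliptic curve $E$ over a number field $L$, the torsion subgroup $E(L)[\tors]$ is finite by the Mordell--Weil theorem. Mazur \cite{Maz77} found all of the groups which occur for $L=\Q$, and Merel later bounded the size of the group in terms of the degree of $L$ alone.

\begin{theorem*}[\cite{Mer96}]
There is a nondecreasing function $B\colon\Z^+\to\Z^+$ such that $\#E(L)[\tors]\leq B([L:\Q])$ for every number field $L$ and every elliptic curve $E_{/L}$.
\end{theorem*}

Any such function is unbounded. For a restricted family of curves, however, a constant bound may be valid in most degrees. To measure this, write
\[
\bar\delta(S):=\limsup_{x\to\infty}\frac{\#(S\cap[1,x])}{x}
\]
for the upper density of $S\subseteq\Z^+$. Following Clark, Milosevic and Pollack \cite{CMP18}, call a family $\mathcal F$ of elliptic curves over number fields \textit{typically bounded in torsion} if each $\epsilon>0$ admits a constant $B_\epsilon$ with
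\[
\bar\delta\bigl(\{[L:\Q]: E_{/L}\in\mathcal F,\ \#E(L)[\tors]\geq B_\epsilon\}\bigr)\leq\epsilon .
\]
The family of CM elliptic curves has this property (Theorem 1.1 \cite{BCP17}), while the family of all elliptic curves does not (Theorem 1.7 \cite{CMP18}).

\subsection{The family with rational $j$-invariant}
For a number field $F$, put
\[
\E_F:=\{E_{/L}:[L:\Q]<\infty,\ j(E)\in F\}.
\]
These curves were treated in Theorem 1.8 \cite{CMP18} under the Generalized Riemann Hypothesis, for $F$ containing no Hilbert class field of an imaginary quadratic field. Genao removed both assumptions, and our purpose is to give a simpler proof of his result.

\begin{theorem}[Theorem 1 \cite{Gen22}]\label{main}
The family $\E_F$ is typically bounded in torsion for every number field $F$.
\end{theorem}

The difficulty is to find $c\in\Z^+$, depending only on $F$, such that
\begin{equation}\label{div}
\ell-1\mid c\cdot[F(P):F]
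\end{equation}
whenever $P$ is a point of prime order $\ell$ on an elliptic curve $E_{/F}$. In \cite{CMP18} this is approached case by case through Dickson's classification of the subgroups of $\GL_2(\F_\ell)$. The Borel case is completed in \cite{Gen22}, using the classification of isogeny characters by Larson and Vaintrob \cite{LV14} and results of Bourdon and Clark \cite{BC20} on CM Galois representations. Lozano-Robledo had proved a corresponding inequality (Theorem 1.9 \cite{LR18}).

The earlier work closest to ours is that of David \cite{Dav11}. She shows that for $\ell\gg_F0$ the mod-$\ell$ Galois image of $E_{/F}$ contains a subgroup of index at most $12$ in the scalars. Scalars act freely on nonzero vectors, so this also yields \eqref{div}. Her proof goes through Dickson's classification. It excludes the exceptional subgroups by describing the image of inertia for each reduction type, and in the Borel case it computes the isogeny character on inertia by means of fundamental characters. We use none of the results named in this subsection.

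\subsection{Strategy of the proof}
We distinguish only whether $E[\ell]$ is reducible or irreducible. Each case rests on one observation.

In the reducible case we may assume that $\langle P\rangle$ is Galois stable. Then $[F(P):F]$ divides $\ell-1$, so \eqref{div} follows from any upper bound on the quotient, and there is no need to compute the isogeny character. If the quotient is large, then $P$ has too small a degree to lie in the kernel of reduction at any place. This makes a fixed power of the isogeny character everywhere unramified, and then the class number of $F$ and Merel's theorem bound $\ell$.

In the irreducible case we do not look for scalars. We show directly that every orbit of an irreducible group $G\subseteq\GL_2(\F_\ell)$ on nonzero vectors has size divisible by $\#\det(G)$, up to a factor of $6$. This takes one count of eigenlines. It holds for every $\ell$, and the exceptional subgroups need no separate treatment.

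Several of the ideas are borrowed. The passage from an unramified character to a torsion point of bounded degree is used by David \cite{Dav11}, and belongs to the method of Mazur \cite{Maz78} and Momose \cite{Mom95}. Clark and Pollack \cite{CP18} also use the field $F(E[12])$ to control ramification. The count of eigenlines is the classical count of the poles of a finite rotation group \cite{Kle84}, and the argument for groups of order divisible by $\ell$ is that of Proposition 15 \cite{Ser72}. The deduction of Theorem \ref{main} from \eqref{div} follows the ideas of Section 3 of \cite{CMP18}, and we give it in full.

\subsection{An additional result}
Since no primes have to be excluded, the discriminant of $F$ never enters the argument. We will therefore prove the following statement, which contains Theorem \ref{main}.

\begin{theorem}\label{uniform}
Let $d,h\in\Z^+$. The union of the families $\E_F$, taken over all number fields $F$ of degree at most $d$ and class number at most $h$, is typically bounded in torsion.
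\end{theorem}

For example, one bound serves for all real quadratic fields of class number one, of which there are conjecturally infinitely many. We do not remove the dependence on $h$; for a conditional result which does so, see Theorem 2 \cite{Gen22}.

\subsection{Definitions and notation}
All number fields lie in a fixed algebraic closure $\overline\Q$, and $G_F$ is the absolute Galois group of $F$. We fix $d,h\in\Z^+$ and set
\[
\kappa:=\#\GL_2(\Z/12\Z)=4608,\qquad b:=\max\{\kappa d,\ B(\kappa dh)\},\qquad c:=b!.
\]
From now on, $F$ denotes any number field of degree at most $d$ and class number at most $h$. For a torsion point $P$ of $E_{/F}$, the degree $[F(P):F]$ is the size of the $G_F$-orbit of $P$. An elliptic curve is \textit{semistable} if its reduction is good or multiplicative at every finite place.

\section{The Order of an Isogeny Character}
We begin with three standard facts. In the first two, $k$ is a finite extension of $\Q_p$ and $E_{/k}$ is a semistable elliptic curve. We fix a minimal Weierstrass equation, which stays minimal over finite extensions of $k$, and let $E_1\subseteq E(\overline k)$ be the subgroup of points which reduce to the origin.

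\begin{enumerate}[(A)]
\item\label{formal} \textit{Formal groups.} If $P\in E_1$ has prime order $\ell$, then $\ell=p$ and the ramification index of $k(P)/\Q_p$ is at least $\ell-1$ (VII.2.2, IV.3.2 and IV.6.1 \cite{Sil09}).
\item\label{tate} \textit{The Tate curve.} If the reduction is multiplicative, then for some $q\in k^\times$ there is an isomorphism $\overline k^\times/q^\Z\to E(\overline k)$ which commutes with inertia and sends the units with residue $1$ into $E_1$ (Sections V.3--V.5 \cite{Sil94}).
\item\label{raynaud} \textit{Raynaud's criterion.} An elliptic curve over a number field whose $12$-torsion points are all rational is semistable (Theorem 3.5 \cite{SZ95}, applied to the $3$-torsion and the $4$-torsion).
\end{enumerate}

\begin{lemma}\label{unram}
Let $E$ be a semistable elliptic curve over a number field $M$, and let $P$ be a point of prime order $\ell$ such that $\langle P\rangle$ is $G_M$-stable. If $[M(P):\Q]<\ell-1$, then $M(P)/M$ is unramified at all finite places.
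\end{lemma}

\begin{proof}
Let $k$ be the completion of $M$ at a finite place, and let $\sigma$ lie in the inertia group of $k$. Then
\[
(\sigma-1)^2E(\overline k)\subseteq E_1 .
\]
Indeed, if the reduction is good then $\sigma-1$ already maps into $E_1$. If it is multiplicative, use \ref{tate}: for $u\in\overline k^\times$ the element $w:=\sigma(u)/u$ is a unit, and so $\sigma(w)/w$ has residue $1$.

By \ref{formal} and the hypothesis on the degree, $\langle P\rangle\cap E_1=0$. Writing $\sigma P=aP$, we get $(a-1)^2P=0$. Hence $a\equiv1\pmod\ell$, and $\sigma$ fixes $P$.
\end{proof}

\begin{lemma}\label{index}
Let $P$ be a point of prime order $\ell$ on an elliptic curve $E_{/F}$ such that $\langle P\rangle$ is $G_F$-stable. Then $\ell-1=i\cdot[F(P):F]$ for a positive integer $i\leq b$.
\end{lemma}

\begin{proof}
Let $r\colon G_F\to\F_\ell^\times$ be the isogeny character, given by $\sigma P=r(\sigma)P$. Its order is $m:=[F(P):F]$, so $i:=(\ell-1)/m$ is an integer. We may assume that $i>\kappa d$.

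The field $M:=F(E[12])$ is Galois over $F$ of degree dividing $\kappa$, and $E_{/M}$ is semistable by \ref{raynaud}. As $[M(P):\Q]\leq\kappa dm<\ell-1$, Lemma \ref{unram} shows that $r$ is trivial on the inertia groups of $M$ at finite places. If $\sigma$ lies in an inertia group of $F$, then $\sigma^\kappa$ lies in one of $M$. Thus $r^\kappa$ is unramified at the finite places of $F$, and also at the infinite places because $\kappa$ is even.

It follows that $r^\kappa$ factors through the Galois group of the Hilbert class field of $F$, and so has order at most $h$. Hence $m\leq\kappa h$, and Merel's theorem over $F(P)$ gives $i<\ell\leq B(\kappa dh)\leq b$.
\end{proof}

\section{Orbits Under an Irreducible Subgroup}
The irreducible case of \eqref{div} will come from the following fact about finite groups.

\begin{lemma}\label{orbit}
Let $\ell$ be prime, and let $G\subseteq\GL_2(\F_\ell)$ be a subgroup which stabilizes no line of $\F_\ell^2$. Then $\#\det(G)\mid 6\cdot\#(Gv)$ for every nonzero $v\in\F_\ell^2$.
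\end{lemma}

\begin{proof}
\textbf{Case 1:} $\ell\mid\#G$. An element of $G$ of order $\ell$ is unipotent and fixes exactly one line. By hypothesis, one of its conjugates in $G$ fixes a different line. In a basis taken from these two lines, the powers of the two elements are all of the upper and lower unitriangular matrices. So $G\supseteq\SL_2(\F_\ell)$, and $\#(Gv)=\ell^2-1$ is divisible by $\#\det(G)$.

\textbf{Case 2:} $\ell\nmid\#G$. Let $H\subseteq G$ be the stabilizer of $v$. Since $\#\det(G)$ divides $\#G=\#H\cdot\#(Gv)$, we may assume that $\#H\geq4$. Let $T\subseteq G$ be the stabilizer of the line $C:=\langle v\rangle$. By Maschke's theorem, $T$ stabilizes a second line $C'$. We claim that $C$ and $C'$ lie in the same $G$-orbit.

Let $Z$ be the group of scalars in $G$, and put $n:=[G:Z]$. For a line $D$ in $\overline{\F}_\ell^{\,2}$, let $t_D$ be the order of its stabilizer in $G/Z$. Each nonscalar element of $G$ has order prime to $\ell$, and hence has exactly two eigenlines. Count the pairs consisting of a nontrivial element of $G/Z$ and a line which it stabilizes. There are $2(n-1)$ of them, and the orbit of $D$ accounts for $(n/t_D)(t_D-1)$. Summing over orbits gives
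\[
\sum_{D}\Bigl(1-\frac1{t_D}\Bigr)=2-\frac2n .
\]
Since $H\cap Z=1$, we have $t_{C'}\geq t_C\geq\#H\geq4$. If $C$ and $C'$ were in different orbits, their terms would total at least $3/2$. A nonzero term is at least $1/2$, so all other terms would vanish. Then $1/t_C+1/t_{C'}=2/n$, which forces $t_C=n$ and makes $C$ stable under $G$. This contradiction proves the claim.

Choose $g\in G$ with $gC'=C$, so that $gTg^{-1}\subseteq T$. Let $\alpha\colon T\to\F_\ell^\times$ give the action on $C$; its kernel is $H$. An element $\tau\in T$ acts on $C'$ by $\alpha(g\tau g^{-1})$, so $\det\tau=\alpha(\tau)\alpha(g\tau g^{-1})$ lies in $\alpha(T)$. Therefore
\[
\#\det(G)\ \big|\ [G:T]\cdot\#\det(T)\ \big|\ [G:T]\cdot[T:H]=\#(Gv).\qedhere
\]
\end{proof}

\section{Part One of the Proof: Points of Prime Order}
We now prove \eqref{div} with $c=b!$. Let $P$ be a point of prime order $\ell$ on an elliptic curve $E_{/F}$, and let $G$ be the image of $G_F$ in $\operatorname{Aut}(E[\ell])\cong\GL_2(\F_\ell)$.

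Suppose first that $G$ stabilizes no line. By the Weil pairing, $\det(G)$ has order $[F(\mu_\ell):F]\geq(\ell-1)/d$, so its index $i$ in $\F_\ell^\times$ is at most $d$. Lemma \ref{orbit} gives $\ell-1\mid 6i\cdot[F(P):F]$. Since $6i\leq b$, this implies \eqref{div}.

Suppose next that $G$ stabilizes a line $C$. If $P\in C$, then \eqref{div} follows from Lemma \ref{index}. Otherwise, let $\phi\colon E\to E/C$ be the quotient isogeny, which is defined over $F$. The point $\phi(P)$ has order $\ell$ and generates the $G_F$-stable group $\phi(E[\ell])$. Lemma \ref{index} gives \eqref{div} for $\phi(P)$, and hence for $P$, because $F(\phi(P))\subseteq F(P)$.

\section{Part Two of the Proof: Removing a Set of Degrees}
It remains to deduce Theorem \ref{uniform} from \eqref{div}. We use the following result of Erd\H{o}s and Wagstaff.

\begin{theorem*}[Theorem 2 \cite{EW80}]
The upper density of the set of positive integers divisible by $\ell-1$ for some prime $\ell>y$ tends to $0$ as $y\to\infty$.
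\end{theorem*}

For $y\in\Z^+$, let $S_y$ be the set of positive integers which are divisible by $\ell-1$ for some prime $\ell>y$, or by $\ell^y$ for some prime $\ell\leq y$. Those of the second kind have density at most $y2^{-y}$, so $\bar\delta(S_y)\to0$ as $y\to\infty$.

Let $\epsilon>0$. Put $a:=c\cdot(6d)!$, and fix $y$ with $\bar\delta(S_y)\leq\epsilon/a$. Then
\[
S:=\{n\in\Z^+:an\in S_y\}
\]
has upper density at most $\epsilon$. We will bound $\#E(L)[\tors]$ for all $E_{/L}\in\E_F$ with $[L:\Q]\notin S$.

Choose an elliptic curve $E'_{/F}$ with $j(E')=j(E)$. The curves $E$ and $E'$ become isomorphic over an extension $L'/LF$ of degree at most $6$ (X.5.4 \cite{Sil09}), so $E(L)$ embeds in $E'(L')$. As $[L':L]\leq6d$, every $P\in E'(L')$ satisfies
\begin{equation}\label{degrees}
c\cdot[F(P):F]\ \big|\ c\cdot[L':\Q]\ \big|\ a\cdot[L:\Q],
\end{equation}
and the last of these integers is not in $S_y$.

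Let $P\in E'(L')$ have prime power order $\ell^s>1$. Applying \eqref{div} and \eqref{degrees} to $\ell^{s-1}P$ shows that $\ell-1\mid a\cdot[L:\Q]$, whence $\ell\leq y$. By \eqref{degrees} again, $\ell^y\nmid[F(P):F]$. On the other hand, $[F(P):F]$ divides
\[
\#\GL_2(\Z/\ell^s\Z)=\ell^{4s-3}(\ell-1)(\ell^2-1),
\]
so its prime-to-$\ell$ part is less than $\ell^3$. Hence $[F(P):F]\leq y^{y+2}$, and Merel's theorem gives
\[
\ell^s\leq N:=B(dy^{y+2}).
\]
Thus $E(L)[\tors]$ is killed by $N!$, and has at most $(N!)^2$ elements. Both $S$ and $N$ depend only on $d$, $h$ and $\epsilon$. Taking $B_\epsilon:=(N!)^2+1$ proves Theorem \ref{uniform}, and with it Theorem \ref{main}.\qed

\end{document}
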